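\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
    \setlist{itemsep=0mm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\would}{\mathbin{>}}
\newcommand{\nec}{\mathop{\Box}}
\newcommand{\pos}{\mathop{\Diamond}}
\newcommand{\then}{\mathbin{\supset}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LE}{\mathsf{LE}}

\title{A Short Proof of Incompleteness in\\ Quantified Conditional Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    A theorem of Kocurek, Walsh, and Weiss says that the quantified conditional logic of Stalnaker and Thomason, like several of its relatives, is determined by no class of frames whose selection functions act on arbitrary sets of worlds.
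    We give a short, elementary proof.
    Every frame for these logics validates a least element principle.
    The principle fails in a model on the integers, and this model verifies the logics because each formula is true at finitely or cofinitely many of its worlds.
    One model serves for constant and variable domains, with or without identity or existence.
    The proof also repairs the original argument, whose countermodel falsifies one of the axioms.

    \bigskip\noindent\textbf{Keywords.} Conditionals; Frame incompleteness; Quantifiers; Selection functions; Cofinite sets.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For \citet[p.~98]{Stalnaker1968}, the logic of conditionals is the theory of a function ``taking ordered pairs of propositions into propositions''.
He analyzes this function by selecting, for each proposition and each world, the closest world at which the proposition is true.
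\citet{ST1970} supplied a first-order system, here called $\mathsf{QST}$, and proved it complete, but for a semantics in which selections need only be made for antecedents that the language can express.
\citet{KWWa} asked what happens when a selection must be made for every set of worlds.
Their main theorem is that $\mathsf{QST}$ is then \emph{frame incomplete}: no class of frames validates exactly its theorems.
The same goes for the constant domain system $\mathsf{QC2}$ and for five variants of it, which differ over identity, existence, and domains.

We know of two arguments for this theorem.
The original one uses a sentence $\mathsf{DS}$, related to a formula of \citet{Montagna1984}, that describes a sequence of ever closer worlds.
To show that $\neg\mathsf{DS}$ is unprovable, it passes to Lewis's ordering semantics and verifies conditional excluded middle in a particular model by a series of normal form reductions, which have to be revisited when identity is added.
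As it stands, this argument contains an error: $\neg\mathsf{DS}$ is in fact a theorem of $\mathsf{QC2}$ (see Section~\ref{sec:comparison}).
The second argument goes through a stronger result.
Adapting a method of \citet{Cresswell1997}, \citet{KWWb} interpret true arithmetic in the logic of Stalnaker's frames and conclude that this logic has no recursive axiomatization.
Frame incompleteness follows once the frames of each system have been identified.

The proof given here needs no second semantics, no normal forms, no arithmetic, and no completeness theorem.
The idea is as follows.
In any frame for these logics, if there are $G$s, then one of them comes at least as close to being $F$ as any other.
To falsify this, take the integers as both worlds and individuals, and rank them by distance from the world $0$ thus:
\[
    0 \prec 1 \prec 2 \prec \cdots \quad \cdots \prec -3 \prec -2 \prec -1.
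\]
Let each world be its own sole $F$, and let the $G$s at $0$ be the negative integers, of which none is closest.
If the other worlds see only themselves and have no $G$s, then by symmetry every formula expresses a finite or cofinite set of worlds.
Every nonempty set of that kind \emph{does} have a closest member, and this is all that the axioms require.

Several ingredients are borrowed.
From \citet{KWWa} we take the strategy of exploiting a descending sequence, the device of selecting from a union of propositions (their Proposition~2), and the use of worlds that see only themselves, where the conditional is material (their Claim~2).
Orders that are well-founded only with respect to a given algebra of propositions are used for propositional $\mathsf{C2}$ by \citet{DM2024}.
Finite and cofinite sets are a standard tool in modal incompleteness proofs \citep[see][\S4.4]{BRV2001}, going back at least to \citet{Thomason1972}, and $\omega+\omega^*$ is a familiar example of an ill-founded order whose nonempty definable subsets have least elements.
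What we add is the restriction to a non-rigid predicate $G$, together with a model in which this restriction picks out a descending sequence that no antecedent can isolate.

Sections~\ref{sec:semantics} and~\ref{sec:logics} recall the semantics and the axiom systems.
Section~\ref{sec:proof} contains the proof for $\mathsf{QC2}$.
Section~\ref{sec:refinements} checks the extra axioms of the remaining systems and compares the proof with the original argument.
Section~\ref{sec:conclusion} concludes.

\section{Semantics}
\label{sec:semantics}

The definitions in this section and the next are those of \citet{KWWa}.

\begin{definition}
    The formulas of $\mathcal{L}$ are built from variables and countably many predicates of each arity by means of $\neg$, $\then$, $\forall$, and the conditional $\would$.
    The other classical operators are defined as usual, $\nec\phi$ abbreviates $\neg\phi\would\bot$, and $\pos\phi$ abbreviates $\neg(\phi\would\bot)$.
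    Adding an existence predicate $E$ gives $\mathcal{L}_E$.
    Adding identity gives $\mathcal{L}_=$, in which $E(x)$ abbreviates $\exists y(x=y)$.
\end{definition}

\begin{definition}
    A \emph{selection frame} $\tup{W,R,f,D,d}$ consists of nonempty sets $W$ and $D$, a relation $R$ on $W$, a local domain $d(w)\subseteq D$ for each $w\in W$, and a function $f$ that assigns to \emph{every} $P\subseteq W$ and $w\in W$ a subset $f(P,w)$ of $R(w)=\{v\mid wRv\}$.
    A \emph{model} on the frame adds an extension $I(A,w)\subseteq D^n$ for each $n$-place predicate $A$ and world $w$.
\end{definition}

\begin{definition}
    Let $g$ map the variables into $D$, and let $g^x_a$ be like $g$ but send $x$ to $a$.
    The set $[\phi]^g$ of worlds at which $\phi$ is true under $g$, which we say $\phi$ \emph{expresses}, is given by the Boolean clauses for $\neg$ and $\then$ and by:
    \begin{align*}
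        w\in[A(x_1,\dots,x_n)]^g &\quad\text{iff}\quad \tup{g(x_1),\dots,g(x_n)}\in I(A,w);\\
        w\in[E(x)]^g &\quad\text{iff}\quad g(x)\in d(w);\\
        w\in[x=y]^g &\quad\text{iff}\quad g(x)=g(y);\\
        w\in[\forall x\phi]^g &\quad\text{iff}\quad w\in[\phi]^{g^x_a}\text{ for all }a\in d(w);\\
        w\in[\phi\would\psi]^g &\quad\text{iff}\quad f([\phi]^g,w)\subseteq[\psi]^g.
    \end{align*}
    A formula is \emph{valid in a model} if it expresses $W$ under every $g$, and \emph{valid in a frame} if it is valid in every model on that frame.
    A logic is \emph{frame incomplete} if there is no class of selection frames such that its theorems are exactly the formulas of its language valid in every member of the class.
\end{definition}

We write $\phi[y/x]$ for capture-avoiding substitution.
By the usual inductions, in any model $[\phi]^g$ depends only on the values of the variables free in $\phi$, and $[\phi[y/x]]^g=[\phi]^{g^x_{g(y)}}$.
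We use these facts without comment.

\section{Quantified Conditional Logics}
\label{sec:logics}

Seven systems are at issue.
Only the first is needed for Section~\ref{sec:proof}.

\begin{definition}
    $\mathsf{QC2}$, in $\mathcal{L}$, has the following axioms and rules.
    \begin{itemize}[leftmargin=5em]
        \item[Taut.] All instances of propositional tautologies
        \item[ID.] $\phi\would\phi$
        \item[CEM.] $(\phi\would\psi)\vee(\phi\would\neg\psi)$
        \item[CSO.] $((\phi\would\psi)\wedge(\psi\would\phi)\wedge(\phi\would\chi))\then(\psi\would\chi)$
        \item[CMP.] $(\phi\would\psi)\then(\phi\then\psi)$
        \item[UI.] $\forall x\phi\then\phi[y/x]$
        \item[BF.] $\forall x(\phi\would\psi)\then(\phi\would\forall x\psi)$, for $x$ not free in $\phi$
        \item[MP.] From $\phi$ and $\phi\then\psi$, infer $\psi$
        \item[RCK.] From $\bigwedge_{i=1}^n\psi_i\then\chi$, infer $\bigwedge_{i=1}^n(\phi\would\psi_i)\then(\phi\would\chi)$
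        \item[UG.] From $\psi\then\phi[y/x]$, infer $\psi\then\forall x\phi$, for $y$ not free in the conclusion
    \end{itemize}
\end{definition}

Below, $\vec\alpha\would\phi$ stands for $\alpha_1\would(\cdots\would(\alpha_n\would\phi)\cdots)$, which is $\phi$ when $n=0$.

\begin{definition}
\label{def:variants}
    The variants of $\mathsf{QC2}$ draw on the following.
    \begin{itemize}[leftmargin=5em]
        \item[Eq.] $x=x$, \quad $x=y\then(\phi\equiv\phi[y/x])$, \quad $x\neq y\then\nec x\neq y$
        \item[Ex.] $E(x)\then\nec E(x)$, \quad $\neg E(x)\then\nec\neg E(x)$
        \item[UI$^{\mathsf v}$.] $(\forall x\phi\wedge E(y))\then\phi[y/x]$
        \item[UG$^{\mathsf v}$.] From $\psi\then(\vec\alpha\would(E(y)\then\phi[y/x]))$, infer $\psi\then(\vec\alpha\would\forall x\phi)$, for $y$ not free in the conclusion
    \end{itemize}
    In $\mathcal{L}_E$, the system $\mathsf{QC2}^{\mathsf v}_E$ has UI$^{\mathsf v}$ and UG$^{\mathsf v}$ in place of UI and UG, and $\mathsf{QC2}^{\mathsf c}_E$ has Ex in addition.\footnote{For variable domains one may prefer to drop BF as well. Our proof applies either way.}
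    In $\mathcal{L}_=$, adding Eq to $\mathsf{QC2}$, $\mathsf{QC2}^{\mathsf v}_E$, and $\mathsf{QC2}^{\mathsf c}_E$ gives $\mathsf{QC2}_=$, $\mathsf{QC2}^{\mathsf v}_=$, and $\mathsf{QC2}^{\mathsf c}_=$.
\end{definition}

\begin{definition}
    $\mathsf{QST}$, in $\mathcal{L}_=$, has Taut, CSO (in a tautologically equivalent form), CMP, $x=x$, MP, and the following.\footnote{Stalnaker and Thomason themselves define $\nec\phi$ as $\neg\phi\would\phi$ and allow individual constants. The proof of Theorem~\ref{thm:QST} also works with their $\nec$ and its dual. Constants can be accommodated by letting each denote $0$ at every world of our model.}
    \begin{enumerate}[label=S\arabic*.,leftmargin=5em]
        \item $\nec(\phi\then\psi)\then(\nec\phi\then\nec\psi)$
        \item $\nec(\phi\then\psi)\then(\phi\would\psi)$
        \item $\pos\phi\then((\phi\would\psi)\then\neg(\phi\would\neg\psi))$
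        \item $(\phi\would(\psi\vee\chi))\then((\phi\would\psi)\vee(\phi\would\chi))$
        \item $\forall x\phi\then(\exists x\nec x=y\then\phi[y/x])$
        \item $\forall x(\exists y\nec y=x\then\phi)\then\forall x\phi$
        \item $x=y\then(\phi\then\phi')$, where $\phi'$ has free $x$ in place of some free occurrences of $y$ in $\phi$ that lie outside all conditionals
        \item $\pos x=y\then\nec x=y$
        \item From $\phi$, infer $\psi\would\phi$
        \item From $\psi\then\phi$, infer $\psi\then\forall x\phi$, for $x$ not free in $\psi$
        \item From $\vec\alpha\would\phi$, infer $\vec\alpha\would\forall x\phi$, for $x$ not free in $\vec\alpha$
        \item From $\vec\alpha\would(\phi\would y\neq x)$, infer $\vec\alpha\would\neg\phi$, for $x$ not free in $\vec\alpha$ or $\phi$
    \end{enumerate}
\end{definition}

\section{Incompleteness for $\mathsf{QC2}$}
\label{sec:proof}

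Read $(F(x)\vee F(y))\would F(x)$ as saying that $x$ comes at least as close to being $F$ as $y$ does.
Our \emph{least element principle} is the sentence
\[
    \LE \;:=\; \exists x\,G(x)\then\exists x\Big(G(x)\wedge\forall y\big(G(y)\then((F(x)\vee F(y))\would F(x))\big)\Big).
\]
We show that $\LE$ is valid in every frame for $\mathsf{QC2}$, and then that it is not a theorem.

\begin{proposition}
\label{prop:valid}
    Every selection frame that validates ID, CEM, and CSO validates $\LE$.
\end{proposition}

\begin{proof}
    Fix a world $w$ of such a frame and write $s(P)$ for $f(P,w)$.
    Atomic formulas with distinct predicates can be made to express any sets of worlds we like.
    So for all $P,Q\subseteq W$:
    \begin{enumerate}[label=(\roman*)]
        \item $s(P)\subseteq P$, by ID;
        \item $s(P)$ has at most one member, by CEM with $\psi$ expressing a singleton;
        \item if $s(P)\subseteq Q$ and $s(Q)\subseteq P$, then $s(Q)\subseteq s(P)$, by CSO with $\chi$ expressing $s(P)$.
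    \end{enumerate}
    Take a model on the frame in which $\exists x\,G(x)$ is true at $w$, so that $A=I(G,w)\cap d(w)$ is nonempty.
    Put $P_a=\{v\mid a\in I(F,v)\}$ and $P=\bigcup_{a\in A}P_a$.
    By (i) and (ii), there is an $a\in A$ with $s(P)\subseteq P_a$.
    For any $b\in A$ we then have $s(P)\subseteq P_a\cup P_b$ and, by (i), $s(P_a\cup P_b)\subseteq P$.
    Hence $s(P_a\cup P_b)\subseteq s(P)\subseteq P_a$ by (iii).
    So $a$ witnesses the consequent of $\LE$ at $w$.
\end{proof}

\begin{proposition}
\label{prop:unprovable}
    $\mathsf{QC2}\nvdash\LE$.
\end{proposition}

To prove this we give a model in which every theorem is valid and $\LE$ is not.
Order the integers by
\[
    0 \prec 1 \prec 2 \prec \cdots \quad \cdots \prec -3 \prec -2 \prec -1.
\]
For $P\subseteq\mathbb{Z}$, let $\min P$ be $\{u\}$ if $P$ has a $\prec$-least member $u$, and $\varnothing$ if it has none.

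\begin{definition}
    The model $\N$ is given by:
    \begin{enumerate}
        \item $W=D=\mathbb{Z}$, and $d(w)=\mathbb{Z}$ for all $w$;
        \item $R(0)=\mathbb{Z}$, and $R(w)=\{w\}$ for $w\neq0$;
        \item $f(P,w)=\min(P\cap R(w))$;
        \item $I(F,w)=\{w\}$ for all $w$, and $I(G,0)=\{-1,-2,-3,\dots\}$;
        \item all other values of $I$ are empty.
    \end{enumerate}
\end{definition}

\begin{claim}
\label{claim:false}
    $\LE$ is false at the world $0$ of $\N$.
\end{claim}

\begin{proof}
    The $G$s at $0$ are the negative integers.
    If $a$ is one of them, so is $a-1$, and $f(\{a,a-1\},0)=\{a-1\}\nsubseteq\{a\}$.
    So the antecedent of $\LE$ is true, but its consequent has no witness.
\end{proof}

The next claim is the heart of the proof.
It holds for all three languages.

\begin{claim}
\label{claim:cofinite}
    In $\N$, every set $[\phi]^g$ is finite or cofinite. Consequently, for every $w$,
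    \begin{equation}
        \text{if } [\phi]^g\cap R(w)\neq\varnothing, \text{ then } f([\phi]^g,w)\neq\varnothing. \tag{$*$}
    \end{equation}
\end{claim}

\begin{proof}
    If $w\neq0$, then $f(P,w)=P\cap\{w\}$, so at $w$ the connective $\would$ has the same truth condition as $\then$.
    Reading $\would$ as $\then$, truth at $w$ is therefore classical truth in the structure $\mathfrak{A}_w$ with domain $\mathbb{Z}$ in which $F$ holds of $w$ alone, $E$ holds of everything, $=$ is identity, and all other predicates are empty.
    Let $B$ be the finite set consisting of $0$ and the values under $g$ of the free variables of $\phi$.
    If $u,v\notin B$, then swapping $u$ and $v$ is an isomorphism from $\mathfrak{A}_u$ to $\mathfrak{A}_v$ that fixes each member of $B$.
    So $u\in[\phi]^g$ iff $v\in[\phi]^g$.
    Thus $[\phi]^g$ contains all or none of $\mathbb{Z}\setminus B$.

    It follows that $[\phi]^g\cap R(w)$ is also finite or cofinite.
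    If it is finite and nonempty, it has a $\prec$-least member.
    If it is cofinite, it contains a nonnegative integer, and the smallest such is its $\prec$-least member.
    This gives $(*)$.
\end{proof}

\begin{claim}
\label{claim:sound}
    In each of the three languages, the axioms of $\mathsf{QC2}$ are valid in $\N$ and its rules preserve validity in $\N$.
\end{claim}

\begin{proof}
    Fix $w$ and $g$, and let $P=[\phi]^g$ and $Q=[\psi]^g$.
    ID and CEM hold because $f(P,w)$ is a subset of $P$ with at most one member.
    CMP holds because $w$ is least in $R(w)$, so that $f(P,w)=\{w\}$ when $w\in P$.

    For CSO, suppose that $f(P,w)\subseteq Q$ and $f(Q,w)\subseteq P$.
    It suffices to show that $f(P,w)=f(Q,w)$.
    Unless both are empty, we may assume by symmetry that $f(P,w)=\{u\}$.
    Then $u\in Q\cap R(w)$, so $(*)$ gives $f(Q,w)=\{v\}$ with $v\preceq u$.
    As $v\in P\cap R(w)$, also $u\preceq v$.
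    So $u=v$.

    The rest holds in any model whose local domains all equal $D$.
    Taut, UI, MP, and UG are checked as in classical logic.
    Both sides of BF say that $f(P,w)\subseteq[\psi]^{g^x_a}$ for all $a\in D$.
    And if the premise of RCK is valid, then $\bigcap_i[\psi_i]^g\subseteq[\chi]^g$, so $f(P,w)$ is included in $[\chi]^g$ whenever it is included in every $[\psi_i]^g$.
\end{proof}

Proposition~\ref{prop:unprovable} follows from Claims~\ref{claim:false} and~\ref{claim:sound}.

\begin{theorem}
\label{thm:QC2}
    $\mathsf{QC2}$ is frame incomplete.
\end{theorem}

\begin{proof}
    A class of frames that validates $\mathsf{QC2}$ also validates $\LE$ (Proposition~\ref{prop:valid}), which is not a theorem (Proposition~\ref{prop:unprovable}).
\end{proof}

\section{Refinements}
\label{sec:refinements}

Proposition~\ref{prop:valid} assumes nothing about domains, and Claim~\ref{claim:cofinite} already allows for $E$ and $=$.
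So the same proof shows a logic to be frame incomplete whenever its frames validate ID, CEM, and CSO and its theorems are valid in $\N$.
All that remains is to look over the extra axioms and rules, for which we record three facts about $\N$.
\begin{enumerate}[label=(\alph*)]
    \item By $(*)$, $\nec\phi$ is true at $w$ iff $R(w)\subseteq[\phi]^g$, and $\pos\phi$ is true at $w$ iff $R(w)$ meets $[\phi]^g$.
    \item An identity $x=y$ expresses $W$ or $\varnothing$. The formulas $E(x)$ and $\exists y\nec y=x$ express $W$.
    \item Given $w$, $g$, and $\vec\alpha$, let $X$ be the set of worlds reached from $w$ by applying $f([\alpha_1]^g,\cdot)$, \dots, $f([\alpha_n]^g,\cdot)$ in turn, with $X=\{w\}$ if $n=0$.
    Then $\vec\alpha\would\phi$ is true at $w$ iff $X\subseteq[\phi]^g$.
    Altering $g$ on a variable not free in $\vec\alpha$ does not alter $X$.
\end{enumerate}

\subsection{Logics with Identity or Variable Domains}

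\begin{theorem}
\label{thm:variants}
    $\mathsf{QC2}_=$, $\mathsf{QC2}^{\mathsf v}_E$, $\mathsf{QC2}^{\mathsf c}_E$, $\mathsf{QC2}^{\mathsf v}_=$, and $\mathsf{QC2}^{\mathsf c}_=$ are frame incomplete.
\end{theorem}

\begin{proof}
    Each contains ID, CEM, and CSO, so by Claim~\ref{claim:sound} we need only check the items of Definition~\ref{def:variants} in $\N$.
    The first two Eq axioms hold in every model.
    The third, and the Ex axioms, hold by (a) and (b).
    UI$^{\mathsf v}$ is a weakening of UI.
    For UG$^{\mathsf v}$, suppose the premise is valid and $\psi$ is true at $w$ under $g$, and take $X$ as in (c).
    For each $a$, the premise under $g^y_a$ gives, by (b), $X\subseteq[\phi[y/x]]^{g^y_a}=[\phi]^{g^x_a}$.
    Hence $X\subseteq[\forall x\phi]^g$.
\end{proof}

\subsection{The Stalnaker--Thomason Logic}

\begin{theorem}
\label{thm:QST}
    $\mathsf{QST}$ is frame incomplete.
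\end{theorem}

\begin{proof}
    First consider a frame that validates $\mathsf{QST}$.
    It validates CSO.
    It validates CEM, which follows by S4 from $\phi\would(\psi\vee\neg\psi)$, a theorem by S9.
    As for ID, from $x=x$ and CMP we derive $\pos x=x$, and then $\nec x=x$ by S8.
    Since $x=x$ and $\phi\then\phi$ always express the same set, the frame validates $\nec(\phi\then\phi)$, and hence $\phi\would\phi$ by S2.

    Now we check S1--S12 in $\N$.
    S1--S4 hold by (a), since $f([\phi]^g,w)$ consists of exactly one member of $[\phi]^g\cap R(w)$ if that set is nonempty, and is empty otherwise.
    S5 is a weakening of UI, S6 holds by (b), S7 holds in every model, and S8 holds by (a) and (b).
    S9 preserves validity in every model.
    S10 is a case of UG, and, given (b), S11 is the case of UG$^{\mathsf v}$ in which $y$ is $x$ and $\psi$ is $\top$.
    For S12, suppose the premise is valid, fix $w$ and $g$, and take $X$ as in (c).
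    Under $g^x_{g(y)}$ the formula $y\neq x$ expresses $\varnothing$, while $X$ and the set expressed by $\phi$ are unchanged.
    So $X\subseteq[\phi\would\bot]^g$, and $[\phi\would\bot]^g\subseteq[\neg\phi]^g$ by CMP.
\end{proof}

Theorems~\ref{thm:QC2}--\ref{thm:QST} are Theorems~4--6 and Corollary~1 of \citet{KWWa}, so the proof is complete.

\subsection{Comparison with the Original Argument}
\label{sec:comparison}

Nothing above depends on this subsection, which explains why $\LE$ restricts its quantifiers.
\citet{KWWa} work with the unrestricted sentence
\[
    \mathsf{DS}\;:=\;\exists x\top\wedge\forall x\pos F(x)\wedge\forall x\exists y\big((F(x)\vee F(y))\would\neg F(x)\big),
\]
and their Proposition~3 states that $\mathsf{QC2}\nvdash\neg\mathsf{DS}$.
Their ordering model has a base world, where nothing is $F$, followed by the negative integers in their usual order.
The individuals are the negative integers, and $n$ is $F$ at world $k$ iff $n\leq k$.
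Let $\varepsilon$ be $\exists z\,F(z)$.
Each individual fails to be $F$ at all sufficiently close $\varepsilon$-worlds.
So, on Lewis's truth conditions, $\forall x(\varepsilon\would\neg F(x))$ is true at the base world, while $\varepsilon\would\forall x\neg F(x)$ is false there.
Thus BF, their axiom~24, fails in the model, contrary to their Claim~3.\footnote{The failure has the form of the lottery example discussed by \citet{FHK1998}.}
No other model would do in its place:

\begin{proposition}
    $\mathsf{QC2}\vdash\neg\mathsf{DS}$.
\end{proposition}

\begin{proof}
    Let $\delta$ be $F(x)\vee F(y)$.
    By ID and RCK, $\delta\would\varepsilon$ and $F(x)\would\delta$ are theorems.
    Assume $\varepsilon\would F(x)$ and $\delta\would\neg F(x)$.
    We obtain in turn $\varepsilon\would\delta$ by RCK, $\delta\would F(x)$ by CSO, $\delta\would\bot$ by RCK, and $F(x)\would\bot$ by CSO.
    The last contradicts $\pos F(x)$.
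    So $\mathsf{DS}$ provably implies $\forall x\neg(\varepsilon\would F(x))$.
    From this CEM gives $\forall x(\varepsilon\would\neg F(x))$, and BF gives $\varepsilon\would\forall x\neg F(x)$.
    Since $\varepsilon\wedge\forall x\neg F(x)$ is inconsistent, ID and RCK now give $\varepsilon\would F(x)$, a contradiction.
\end{proof}

This derivation is possible because $\varepsilon$ expresses the union of all the sets $P_a$ from the proof of Proposition~\ref{prop:valid}, so that the semantic argument can be carried out inside the logic.
For $\LE$, the union is taken only over the things that are $G$ \emph{at the world of evaluation}.
The formula $\exists z(G(z)\wedge F(z))$ need not express this union, since $G$ changes its extension from world to world.
At the world $0$ of $\N$ the union is the set of negative integers, and by Claim~\ref{claim:cofinite} no formula expresses it.

\section{Concluding Remarks}
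\label{sec:conclusion}

The proof locates the source of incompleteness in a mismatch between quantifiers and antecedents.
A sentence can quantify over a family of propositions whose union no formula expresses.
A frame must make a selection from that union, whereas the axioms say nothing about it.

The argument yields a little more than we have stated.
Since $R$ is transitive in $\N$, fact (a) shows that all seven logics remain frame incomplete when $\nec\phi\then\nec\nec\phi$ is added, as \citet[\S6]{KWWa} expected.
Also, one monadic predicate is enough: replace $G$ by $\neg F$ in $\LE$, and reset $I(F,0)$ to $\{0,1,2,\dots\}$.
The proof of Proposition~\ref{prop:valid} works for any nonempty $A\subseteq d(w)$, each negative integer $a$ is still $F$ at world $a$ alone, and the proof of Claim~\ref{claim:cofinite} never consults the extensions at $0$.

On the other hand, our model depends on the nonzero worlds being unable to see $0$, so it does not apply to extensions in which $\nec$ obeys $\mathsf{S5}$.
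Nor does it show that no recursive set of further axioms captures the logic of Stalnaker's frames.
For that stronger conclusion, see \citet{KWWb}.

\begin{thebibliography}{99}

\bibitem[Blackburn et~al.(2001)]{BRV2001}
Blackburn, P., M.~de Rijke, and Y.~Venema (2001). \emph{Modal Logic}. Cambridge University Press.

\bibitem[Cresswell(1997)]{Cresswell1997}
Cresswell, M.~J. (1997). Some incompletable modal predicate logics. \emph{Logique et Analyse} 160, 321--334.

\bibitem[Dorr and Mandelkern(2024)]{DM2024}
Dorr, C. and M.~Mandelkern (2024). Sequence and consequence. arXiv:2411.16994.

\bibitem[Friedman et~al.(1998)]{FHK1998}
Friedman, N., J.~Y. Halpern, and D.~Koller (1998). First-order conditional logic revisited. arXiv:cs/9808005.

\bibitem[Kocurek et~al.(2026a)]{KWWa}
Kocurek, A.~W., J.~Walsh, and Y.~Weiss (2026a). Incompleteness in quantified conditional logic. arXiv:2602.04073. References are to the version of February 2026.

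\bibitem[Kocurek et~al.(2026b)]{KWWb}
Kocurek, A.~W., J.~Walsh, and Y.~Weiss (2026b). Stalnaker's logical problem of conditionals is unsolvable. arXiv:2608.07387.

\bibitem[Montagna(1984)]{Montagna1984}
Montagna, F. (1984). The predicate modal logic of provability. \emph{Notre Dame Journal of Formal Logic} 25, 179--189.

\bibitem[Stalnaker(1968)]{Stalnaker1968}
Stalnaker, R.~C. (1968). A theory of conditionals. In N.~Rescher (ed.), \emph{Studies in Logical Theory}, 98--112. Blackwell.

\bibitem[Stalnaker and Thomason(1970)]{ST1970}
Stalnaker, R.~C. and R.~H. Thomason (1970). A semantic analysis of conditional logic. \emph{Theoria} 36, 23--42.

\bibitem[Thomason(1972)]{Thomason1972}
Thomason, S.~K. (1972). Semantic analysis of tense logics. \emph{Journal of Symbolic Logic} 37, 150--158.

\end{thebibliography}

\end{document}
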